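\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\Dg}{\mathcal{D}g(k)}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHnc}{\mathcal{SH}_{nc}}
\newcommand{\SHloc}{\mathcal{SH}_{loc}}
\newcommand{\KH}{\mathcal{K}H}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cell}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
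\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{$K$-Theory Modules and Noncommutative Motives\\ without Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robalo proved that, over a field with resolution of singularities, the modules over homotopy $K$-theory in $\SH(k)$ embed fully faithfully in his category $\SHnc(k)$ of noncommutative motives. He expected the same over any base. We prove it for every regular ring of finite type over $\Z$ or over a field. This includes $\Z$ itself and all fields, perfect or not, without inverting the characteristic. For $\A^1$-invariant localizing motives we prove the corresponding embedding over every commutative ring.

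Earlier proofs need dualizable generators, which do not exist in this generality. We compute instead the motive of the complement of a hypersurface. The main tool is an analogue of Higman's embedding theorem: every recursive module over a finite cell dg-category becomes representable in a fully faithful finite cell extension.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Notations}

We use $\infty$-categories as in \cite{HTT,HA}. The base $k$ is a commutative ring and complexes are graded homologically. We write $\Dg$ for the $\infty$-category of small dg-categories up to Morita equivalence. In it we identify a dg-category, or a ring, with its category of perfect modules. The derived category of $T$ is $D(T)$, and $T/x$ is the quotient by the thick subcategory generated by $x$.

The compact objects of $\Dg$ are the dg-categories \emph{of finite type} \cite{TV}. A functor on these is the same as a \emph{finitary} functor on $\Dg$, that is, one commuting with filtered colimits. The letter $K$ denotes non-connective $K$-theory, and $\Map$ denotes mapping spectra. Smooth schemes are of finite presentation and are identified with their suspension spectra.

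\subsection{Previous Work}\label{previous}

We recall what we need from \cite{Rob13,Rob15}.

\begin{enumerate}[1)]
\item A \emph{Nisnevich square} is a cartesian square of dg-categories of finite type
\begin{equation}\label{nis}
\vcenter{\xymatrix{T\ar[r]\ar[d]&T/x\ar[d]\\ T'\ar[r]&T'/x}}
\end{equation}
where $x$ is an object of $T$ and $\End_T(x)\simeq\End_{T'}(x)$. A finitary functor from $\Dg$ to spectra is \emph{Nisnevich local} if it vanishes on $0$ and sends these squares to pullbacks. Those which are also $\A^1$-invariant form the stable symmetric monoidal category $\SHnc(k)$. It has compact generators $h_T$, for $T$ of finite type, with $\Map(h_T,F)=F(T)$ and $h_T\otimes h_{T'}=h_{T\otimes T'}$.

\item If $F$ is Nisnevich local, then $\Sigma F(T)$ is a retract of $F(T\otimes k[z^{\pm1}])$ \cite[\S3.1.1]{Rob13}. The image of $F$ in $\SHnc(k)$ is $T\mapsto|F(T\otimes k[\Delta^\bullet])|$, where $\Delta^\bullet$ is the algebraic simplex \cite[\S3.2]{Rob13}.

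\item There is a colimit-preserving monoidal functor $\LL:\SH(k)\to\SHnc(k)$ with $\LL(X)=h_{\Perf(X)}$ for $X$ smooth and affine. Let $\M$ be its right adjoint. The unit $\one$ of $\SHnc(k)$ is homotopy $K$-theory $KH$, and $\M(\one)$ is the motivic spectrum $\KH$ representing it \cite[Theorems 1.11 and 1.12]{Rob13}. Hence $\LL$ factors through a functor
\[
\LL_{\KH}:\Mod_{\KH}(\SH(k))\longrightarrow\SHnc(k).
\]
\end{enumerate}

Robalo shows that $\LL_{\KH}$ is fully faithful when $k$ is a field with resolution of singularities \cite[Corollary 1.16]{Rob13}, and records the expectation that this holds over any base. His proof uses that $\SH(k)$ is generated by dualizable objects. It therefore extends to any field once the exponential characteristic is inverted \cite[Theorem 3.2.1]{EK}.

There are parallel results for the category $\Mot(k)$ of $\A^1$-invariant localizing motives. A theorem of Cisinski treats the modules generated by smooth projective schemes \cite[Theorem 2.1]{Tab14}, and Tan treats fields after inverting the exponential characteristic \cite{Tan}. These also rest on duality. None of them applies to $\Spec\Z[1/p]$ over $\Z$, which is not dualizable.

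\subsection{Present Work}

\begin{defn}
A ring is \emph{effective} if it is the localization of a finitely generated ring at a recursively enumerable multiplicative set. A ring $k$ is \emph{admissible} if it is a filtered colimit of regular effective rings $k_i$ with each $k_i\to k$ faithfully flat.
\end{defn}

Ideal membership is decidable in finitely generated rings. So regular finitely generated rings, their local rings and the henselizations of those are admissible. A regular algebra of finite type over a field is admissible, as one sees by descending it to finitely generated subfields. In the same way, a smooth algebra over an admissible ring is admissible. Our main result is the following.

\begin{thm}\label{main}
Let $k$ be admissible, for instance a regular ring of finite type over $\Z$ or over a field. Then $\LL_{\KH}:\Mod_{\KH}(\SH(k))\to\SHnc(k)$ is fully faithful.
\end{thm}

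Homotopy purity and duality for projective spaces reduce this to a local statement. For $f\in k$, let $Q_f$ be the cofiber of $h_{k[1/f]}\to\one$. There is a canonical map $Q_f(k)\to KH(k/f)$ (Section \ref{secQ}).

\begin{thm}\label{local}
Let $k$ be admissible and $f\in k$. Then $Q_f(k)\to KH(k/f)$ is injective on homotopy groups.
\end{thm}

The proof has two steps.

\begin{enumerate}[Step 1)]
\item \emph{We construct a recursive version $G$ of the functor $T\mapsto\lim_nK(T\otimes k/f^n)$.} It is built from computable sequences only. It is Nisnevich local, and its $\A^1$-localization takes the value $KH(k/f)$ on $k$.
\item \emph{We construct a map $G\to Q_f$.} This exhibits $Q_f$ as a retract of the $\A^1$-localization of $G$. The map sends a sequence of modules to its direct sum, taken modulo perfect modules.
\end{enumerate}

The difficulty in Step 2 is that Nisnevich descent only concerns dg-categories of finite type, so infinite direct sums have to be placed inside such categories. For a finite cell dg-category $C$, let $\Rec(C)$ be the dg-category of modules and morphisms given by recursive matrices (Construction \ref{rec}). Given $C\subseteq T$, we call a dg-functor $\rho:T\to\Rec(C)$ extending the Yoneda embedding \emph{tight} if $T(c,t)\to\rho(t)(c)$ is a quasi-isomorphism for all $c\in C$ and $t\in T$. In that case $C\to T$ is fully faithful.

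\begin{thm}\label{higman}
Let $k$ be regular and effective, and let $C\subseteq T$ be a cell inclusion of finite cell dg-categories. Every dg-functor $T\to\Rec(C)$ extending the Yoneda embedding has a tight extension to a dg-category obtained from $T$ by attaching finitely many cells.
\end{thm}

For localizing motives this difficulty is absent, and no hypothesis on the base remains. Let $U:\Dg\to\Mot(k)$ be the universal finitary $\A^1$-invariant localizing invariant.

\begin{thm}\label{anybase}
For every commutative ring $k$, the assignment $\KH\otimes X\mapsto U(\Perf X)$ extends to a fully faithful monoidal functor on compact modules
\[
\big(\Mod_{\KH}(\SH(k))^{\omega}\big)^{op}\longrightarrow\Mot(k).
\]
Moreover, $\LL_{\KH}$ is split injective on all mapping spectra.
\end{thm}

As a consequence, for schemes, Kontsevich's formula for mapping spectra \cite[Corollary 1.13]{Rob13} extends to targets which are not proper.

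\begin{cor}
Let $X$ be smooth over $k$, and let $Y$ be a quasi-compact open subscheme of a smooth projective $\overline Y$, with complement $Z$. Then
\[
\fib\big(KH(X\times\overline Y)\to KH(X\times Z)\big)
\]
is equivalent to $\Map(U(\Perf Y),U(\Perf X))$ for every $k$, and to $\Map(\LL X,\LL Y)$ for admissible $k$.
\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{anybase}, both spectra are $\Map(X,\KH\otimes Y)$. Let $j:Y\to\overline Y$ be the inclusion and $p$ the projection of $\overline Y$. Duality and the Thom isomorphism give $\KH\otimes Y\simeq p_*j_\sharp\KH$. Now apply the gluing triangle and base change for $\KH$, recalled in Section \ref{secmain}.
\end{proof}

Over $\Z$, for example, the maps from $\Spec\Z$ to $\Spec\Z[1/p]$ in $\SHnc(\Z)$ form the fiber of $K(\Z)\to K(\mathbb F_p)$.

\begin{warning}
We do not prove that $\LL_{\KH}$ is full over every ring. Theorem \ref{main} does not cover singular noetherian rings, nor a ring such as $\Z_p$. For those bases we have Theorem \ref{anybase}, and Proposition \ref{reduction} reduces what is left to the injectivity in Theorem \ref{local}.
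\end{warning}

\subsection{Credits}

The description of maps out of a category of torsion modules as a limit over thickenings is due to Efimov, in the setting of localizing motives, and so is the use of Calkin categories to compute such maps \cite{Efi1,Efi2}. He also computes there, without $\A^1$-invariance, the $K$-homology of smooth schemes with a smooth compactification. The local computation in our appendix is an adaptation of his method, and it was the model for $G$. Theorem \ref{higman} is an analogue of Higman's theorem \cite{Hig}, although the proof is different. Our use of the Breen--Deligne resolution follows Clausen and Scholze \cite{Sch}. The swindles with sequences go back to Karoubi and to Pedersen and Weibel \cite{PW}, and Lemma \ref{cells}(3) is Mather's trick.

\section{Preliminaries on dg-Categories}

\subsection{Finite cell dg-categories}

A \emph{finite cell} dg-category has finitely many objects and is semi-free on finitely many arrows. Let $\Cell$ be the ordinary category of these. An object of $\Dg$ is \emph{finite} if it comes from $\Cell$. The dg-categories of finite type are the retracts of the finite ones. They are smooth, so for $A$ of finite type $\Fun(A,T)$ is a full subcategory of $A^{op}\otimes T$ \cite[\S2]{TV}.

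\begin{lemma}\label{cells}
\begin{enumerate}[(1)]
\item A functor from $\Cell$ to an $\infty$-category with filtered colimits which inverts Morita equivalences extends uniquely to a finitary functor on $\Dg$. Natural transformations extend likewise.
\item A morphism from an object of $\Cell$ to a finite dg-category is represented by a cell inclusion in $\Cell$. Finite dg-categories are stable under finite colimits and tensor products.
\item If $T$ is of finite type, then $T\otimes k[z^{\pm1}]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set of cell inclusions in $\Cell$ which are Morita equivalences. It contains the generating trivial cofibrations for quasi-equivalences, and the maps adjoining a zero object, a shift or a cone. A homotopy idempotent $\pi$ of an object $c$ can also be split by a map in $J$. Indeed, finitely many cells adjoin a decomposition $c\simeq x\oplus x'$ of $k[\pi]$-modules with $\pi$ invertible on $x$ and $1-\pi$ invertible on $x'$. In an idempotent complete category the space of such decompositions is contractible, because $c$ is supported on $\{0,1\}\subseteq\Spec k[\pi]$. So the small object argument for $J$ produces Morita fibrant replacements.

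(1) Extend the functor by filtered colimits to $\Ind(\Cell)$, which contains all cofibrant dg-categories. The extension inverts relative $J$-cell complexes. By Brown's lemma it inverts quasi-equivalences between cofibrant objects, and hence all Morita equivalences between them. It thus descends to $\Dg$, where it is finitary because filtered diagrams can be strictified.

(2) A dg-functor from an object of $\Cell$ to the fibrant replacement factors through a finite stage, and we take its mapping cylinder. This gives pushouts. The tensor product commutes with colimits in each variable, so the last claim reduces to the tensor square of the free arrow, which is finite.

(3) Let $T$ be a retract of a finite $C$. The mapping torus of $C\to T\to C$ is finite. It agrees with the mapping torus of the identity of $T$, which is $T\otimes k[z^{\pm1}]$.
\end{proof}

\subsection{Recursive modules}

Let $k$ be effective. Its elements can be numbered so that the ring operations and equality are recursive. We call a complex or a dg-category \emph{effective} if its objects and homogeneous elements are numbered by a decidable set, with recursive structure maps. The objects of $\Cell$ are effective, and any dg-functor from one of them to an effective dg-category is recursive.

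Suppose that for each $n$ some finite datum satisfies a condition which is decidable uniformly in $n$. Taking the first solution gives a recursive sequence, and we say that it is found \emph{by search}. For instance, let $H^{\N}$ be the complex of recursive sequences in an effective complex $H$. By search, a recursive sequence of boundaries is a boundary in $H^{\N}$. Hence $H\mapsto H^{\N}$ preserves recursive quasi-isomorphisms.

\begin{construction}\label{rec}
Let $C\in\Cell$. A \emph{recursive module} is a semi-free right $C$-module with a decidable basis, subject to two conditions. The object, the degree and the differential of a basis element are recursive functions of it. The relation ``occurs in the differential of'' on the basis is well founded.

The recursive modules and the recursive module maps form a dg-category $\Rec(C)$, strictly functorial in $C$. For $M\in\Rec(C)$ and $c\in C$, the complex $M(c)$ belongs to $\Rec(k)$, with a basis of words.
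\end{construction}

\begin{lemma}\label{reclemma}
\begin{enumerate}[(1)]
\item $\Rec(C)$ is pretriangulated and idempotent complete, and $\Rec(C)\to D(C)$ is conservative.
\item $\Rec(C)$ is the quotient of $C\otimes\Rec(k)$ by the objects which vanish in $D(C)$. In particular $\Rec$ preserves Morita equivalences.
\item If $k$ is regular, then $\Rec(k)$ is generated, as a thick subcategory, by the complexes with zero differential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cones and mapping telescopes of recursive maps are recursive modules, and telescopes split idempotents. If $M$ is acyclic, we define a contraction $h$ by well-founded recursion: for a basis element $e$, we search for a chain $h(e)$ bounding the cycle $e-h(de)$.

(2) The functor $c\otimes W\mapsto W\otimes c$ has a right adjoint. It sends $M$ to the object $c\mapsto M(c)$ of $\Fun(C^{op},\Rec(k))\subseteq C\otimes\Rec(k)$. The counit is an equivalence in $D(C)$, and so it is an equivalence by (1).

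(3) The ring $k$ has finite global dimension $d$. Given $W$, map to it the free graded module on its homogeneous cycles, and replace $W$ by the fiber. After $d$ steps we may assume that $H=H_*(W)$ is flat.

We now run the proof of Lazard's theorem to get a recursive sequence $L_0\to L_1\to\cdots$ of finite free graded modules with colimit $H$. The maps $L_n\to H$ are given by cycles, so their kernels are uniformly enumerable. At each step we treat the next enumerated relation, if there is one. By flatness there is a factorization $L_n\to L'\to H$ which kills it, and we find one by search. We then add the next cycle of $W$ as a generator to obtain $L_{n+1}$. A further search provides homotopies which define a quasi-isomorphism from the telescope of the $L_n$ to $W$. This telescope is the cone of a map between complexes with zero differential.
\end{proof}

\subsection{The object $Q_f$}\label{secQ}

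Let $k$ be arbitrary, fix $f\in k$ and write $Q=Q_f$. Since $k[1/f]$ is idempotent, $h_{k[1/f]}\otimes Q=0$ and $Q$ is an idempotent algebra. So $Q$ vanishes on dg-categories in which $f$ is invertible.

Let $i:\Spec k/f\to\Spec k$ be the inclusion and let $i_*\one$ be the functor $KH(-\otimes k/f)$. For every $E\in\SHnc(k)$ with $E(k[1/f])=0$ we have
\begin{equation}\label{univ}
\Map(Q,E)\simeq\Map(\one,E)=E(k).
\end{equation}
In particular $\one\to i_*\one$ factors uniquely through $Q$. This gives the map in Theorem \ref{local}.

\begin{lemma}\label{criterion}
Let $G\in\SHnc(k)$ vanish on $k[1/f]$. Suppose given a map $\one\to G$ and maps $G\to Q$ and $G\to i_*\one$ under $\one$. If $G(k)\to KH(k/f)$ is an equivalence, then $Q(k)\to KH(k/f)$ is split injective.
\end{lemma}

\begin{proof}
By \eqref{univ} we get a map $Q\to G$. Again by \eqref{univ}, it is a section of $G\to Q$, and its composite with $G\to i_*\one$ is the canonical map.
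\end{proof}

\begin{lemma}\label{descent}
\begin{enumerate}[(1)]
\item If $C\to T$ is fully faithful and both are of finite type, then $Q(C)\to Q(T)\to Q(T/C)$ is a fiber sequence.
\item For any $T\in\Dg$, taking the quotient by a family of objects on which $f$ is invertible does not change $Q(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The square with rows $C\to0$ and $T\to T/C$ is a Nisnevich square.

(2) By passing to filtered colimits we may assume that $T$ is of finite type and that there is a single object $x$. The fiber of $T(a,b)\to(T/x)(a,b)$ is $T(x,b)\otimes_{\End(x)}T(a,x)$, on which $f$ is invertible. So \eqref{nis} is a Nisnevich square for $T'=T[1/f]$, and $Q$ vanishes on its lower row.
\end{proof}

Here and below we use that a square \eqref{nis} is cartesian as soon as it is so on complexes of morphisms. Indeed, $T$ is then a thick subcategory of the pullback which contains $x$, and the two have the same quotient by $x$.

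\section{Proofs}

\subsection{Proof of the Theorem \ref{higman}: Recursive modules live in finite dg-categories}

In this section $k$ is regular and effective. We form the universal category $\V$ of complexes which occur in finite extensions of $k$, and show that it has $\Rec(k)$ as a retract.

\subsubsection{Definable complexes}

\begin{construction}
Let $\E$ be the $\infty$-category of factorizations
\[
k\xrightarrow{\ e\ }E\xrightarrow{\ \Phi\ }D(k)
\]
of the unit such that $E$ is finite and $E(e,-)\to\Phi$ is an equivalence. To keep everything small, one may restrict to complexes with countable homology.

The category $\E$ has an initial object and is stable under tensor products. It is also stable under pushouts. Indeed, let $E=E_1\amalg_{E_0}E_2$. Then $\Fun(E,D(k))$ is the corresponding pullback, so for any $N$ in it
\[
\Hom(\Phi,N)\simeq N(e)\times_{N(e)}N(e)\simeq N(e).
\]
This says that $e$ corepresents $\Phi$.

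Thus $\E$ is filtered, and we let $\V$ be the colimit of all its objects. It is the final object of the symmetric monoidal category $\Ind(\E)$, and hence a commutative algebra. So $\V$ is a symmetric monoidal dg-category with unit $1=e$, and $\Phi=\Hom(1,-):\V\to D(k)$ is symmetric monoidal.
\end{construction}

\begin{lemma}\label{cons}
The functor $\Phi$ is conservative, and it lifts to a functor $r:\V\to\Rec(k)$.
\end{lemma}

\begin{proof}
If $x\in E$ and $E(e,x)=0$, then $E/x$ belongs to $\E$. So $x$ vanishes in $\V$.

For $E\in\E$, the functor $\Rec(k)\to\Rec(E)$ has evaluation at $e$ as a right adjoint. These adjoints commute with the transition functors: this is true on derived categories by the definition of $\E$, and Lemma \ref{reclemma}(1) applies. They therefore assemble to a functor $\colim_E\Rec(E)\to\Rec(k)$, which we restrict to $\V$.
\end{proof}

\begin{lemma}\label{free}
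Let $A$ be finite and $a\in A$. Evaluation $\Fun(A,\V)\to\V$ at $a$ has a left adjoint, which $\Phi$ takes to $W\mapsto A(a,-)\otimes W$.
\end{lemma}

\begin{proof}
Let $B$ be finite and $b\in B$. Freely adjoining to $B$ an object $e$ and an arrow $e\to b$ gives an object of $\E$. So $B(b,-)$ lifts to a functor $B\to\V$. Apply this to $B=A^{op}\otimes A$ and to the diagonal bimodule, which is perfect. We obtain a lift of the Yoneda embedding
\[
h:A^{op}\to\Fun(A,\V)\subseteq A^{op}\otimes\V.
\]
Since $\Hom(a\otimes1,N)=\Phi N(a)$, there is a natural map $a\otimes1\to h(a)$. Extending $\V$-linearly, we get an endofunctor $\ell$ of $A^{op}\otimes\V$ with values in $\Fun(A,\V)$, and a map $\epsilon:\mathrm{id}\to\ell$ inverted by $\Phi$.

As $\Phi$ is conservative on $\Fun(A,\V)$, the map $\epsilon$ is an equivalence on this subcategory, and $\ell(\epsilon)$ is an equivalence. By \cite[5.2.7.4]{HTT}, $\ell$ is a localization onto $\Fun(A,\V)$. The required adjoint is $W\mapsto\ell(a\otimes W)$.
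\end{proof}

Take $A=k[b]$, and let $y$ be the free object on $1$, with unit $o:1\to y$. Then $\Phi(y)=k[\N]$ has basis $[n]=b^no$. The functor $\Fun(B\N,\V)\to\V$ is symmetric monoidal, so its left adjoint is oplax monoidal. Hence $y$ is a cocommutative coalgebra, and the elements $[n]$ are group-like.

We can use $y$ to split idempotents that are only known after applying $\Phi$. For an endomorphism $\chi$ of $W\in\V$, let $W[\chi^{-1}]$ be the cone of $1-b\otimes\chi$ on $y\otimes W$. If $\Phi(\chi)$ is idempotent, then by conservativity
\begin{equation}\label{split}
W\simeq W[\chi^{-1}]\oplus W[(1-\chi)^{-1}].
\end{equation}
This is natural in $(W,\chi)$, and it also applies to comodules in $\V$.

\subsubsection{Lifting recursive maps}

\begin{lemma}\label{matrices}
Every recursive linear map $k[\N^r]\to k[\N^s]$ is the image under $\Phi$ of a map $y^{\otimes r}\to y^{\otimes s}$.
\end{lemma}

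\begin{proof}
Call such images \emph{definable}. They are stable under composition, linear combinations and tensor products. By Lemma \ref{cons}, they are also stable under inverses. They include $o$, $b$, the permutations of factors, the diagonal and the counit. They include the components $p$ and $a$ of the inverse of $(o,b):k\oplus k[\N]\to k[\N]$. Here $p$ is the coefficient of $[0]$, while $a[n+1]=[n]$ and $a[0]=0$.

Let $g$ be a definable endomorphism. Then $a\otimes g$ is locally nilpotent, and
\[
(p\otimes1)(1-a\otimes g)^{-1}([n]\otimes w)=g^n(w).
\]
So iteration preserves definability, and all primitive recursive functions are definable.

Next let $R(n,t)$ be a primitive recursive predicate which has a solution $t$ for every $n$. The projector $\pi$ onto the pairs satisfying $R$ is definable, by means of $p$. The map $\tau=(1\otimes b)(1-\pi)$ is locally nilpotent, and $\pi(1-\tau)^{-1}$ sends $[n,0]$ to $[n,t]$ with $t$ the least solution. By Kleene's normal form, all total recursive functions are definable.

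Finally, write $k=S^{-1}k_0$ and choose ring generators $x_1,\dots,x_d$ of $k_0$ which include $0$ and $-1$. By search, a recursive linear map has the form
\[
[n]\longmapsto q(n)^{-1}\sum_{j\le l(n)}x^{\alpha(n,j)}\,[m(n,j)],
\]
where $l$, $m$, the multi-index $\alpha$ and the element $q(n)\in S$ are recursive. The sum over $j$ is produced by $(1-a)^{-1}$, and the monomials are produced by iteration. This treats $q=1$. In particular $[n]\mapsto q(n)[n]$ is definable, and so is its inverse.
\end{proof}

These lifts need not be compatible with composition. We make them coherent first for maps of sets, and then for linear maps. Let $\mathsf R$ be the category of the sets $\N^r$, $r\geq0$, with recursive maps. Every infinite decidable set is isomorphic to one of its objects.

\begin{lemma}\label{sets}
There is a symmetric monoidal functor $F:\mathsf R\to\V$ with $F(\N)=y$ and $\Phi F(X)=k[X]$.
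\end{lemma}

\begin{proof}
Consider the commutative ring $\pi_0\Hom(y^{\otimes r},1)$, which is also the ring of comodule endomorphisms of $y^{\otimes r}$. By Lemma \ref{matrices} and \eqref{split}, the characteristic function of a decidable subset $S\subseteq\N^r$ lifts to an idempotent in it. By conservativity an idempotent killed by $\Phi$ is zero, so the lift is unique. It cuts out a direct summand coalgebra $y_S$ of $y^{\otimes r}$. The inclusion of $y_S$ is a monomorphism, and a coalgebra map factors through it exactly when it pulls the idempotent back to $1$.

The tensor product is the cartesian product of cocommutative coalgebras. If $S\subseteq\N^2$ is the diagonal, then $y\to y\otimes y$ factors through $y_S$, and $y\simeq y_S$ by conservativity. So the diagonal of $y$ is a monomorphism, and spaces of coalgebra maps into $y$ are discrete.

Let $g:\N^r\to\N$ be recursive. Two lifts of $g$ to coalgebra maps agree, since together they factor through $y_S$. A lift exists: if $\Gamma$ is the graph of $g$, the projection $y_\Gamma\to y^{\otimes r}$ is an equivalence. We obtain a product-preserving functor from $\mathsf R$ to coalgebras, and $F$ is its underlying functor.
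\end{proof}

Extend $F$ to a $k$-linear colimit-preserving symmetric monoidal functor
\[
F:\Fun(\mathsf R^{op},D(k))\to\Ind(\V).
\]
Then $\Phi F$ is evaluation at the point. Write $k_X$ for the free presheaf on $X\in\mathsf R$. For $M=k[X]$ with $X$ infinite, let $\underline M$ be the presheaf of recursive maps into $M$.

\begin{lemma}\label{BD}
The map $F(X)=F(k_X)\to F(\underline M)$ is an equivalence.
\end{lemma}

\begin{proof}
By the Breen--Deligne theorem \cite[Theorem 4.5]{Sch}, an abelian group $A$ has a functorial resolution whose terms are finite sums of groups $\Z[A^r]$. The presheaves of sets $\underline M^r$ are representable. So $k\otimes^{\mathbb L}_\Z\underline M$ is almost perfect, meaning that it has a resolution by finite sums of free presheaves. Since $k$ is essentially of finite type over $\Z$, it is almost perfect over $k\otimes^{\mathbb L}_\Z k$. Therefore
\[
\underline M\simeq k\otimes^{\mathbb L}_{k\otimes^{\mathbb L}_\Z k}(k\otimes^{\mathbb L}_\Z\underline M)
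\]
is almost perfect. So the cone of $k_X\to\underline M$ is a complex $Z=(\cdots\to Z_1\to Z_0)$ of finite sums of free presheaves. We must show that $F(Z)=\colim_nF(Z_{\le n})$ vanishes.

The value of $Z$ at the point is acyclic and recursive, so it has a recursive contraction $h$. By Lemma \ref{matrices} and \eqref{split}, the projector $hd$ defines a direct summand $P$ of $F(Z_{n+1})$. The attaching map $P[n]\to F(Z_{\le n})$ is inverted by $\Phi$, so it is an equivalence. Its composite with $F(Z_{\le n})\to F(Z_{\le n+1})$ is null. Hence all transition maps are null.
\end{proof}

\begin{prop}\label{section}
There is a functor $s:\Rec(k)\to\V$ such that $s(k)\simeq1$ and $rs$ is an equivalence.
\end{prop}

\begin{proof}
Apply Lemma \ref{free} to the algebra $k[u^{\pm1}]$ with $u$ of degree $1$, and let $Y$ be the free object on $1$. Letting $u$ act on $F(\Z)$ by translation, the universal property gives a map $\delta:Y\to F(\Z)\otimes Y$ which lifts $u^m\mapsto[m]\otimes u^m$.

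Let $\mathcal H$ be the ordinary $k$-linear category of recursive complexes with zero differential and infinite basis, with recursive maps of degree $0$. For $M\in\mathcal H$, form $\underline M$ from the underlying ungraded module. By Lemma \ref{BD}, $M\mapsto F(\underline M)$ is a $k$-linear functor $\mathcal H\to\V$. Taking homogeneous components defines a natural map $\underline M\otimes k_\Z\to\underline M$, $x\otimes[m]\mapsto x_m$. Together with $\delta$ it gives a natural endomorphism $\chi$ of $F(\underline M)\otimes Y$, which lifts the projector $x\otimes u^m\mapsto x_m\otimes u^m$. Put
\[
s(M)=(F(\underline M)\otimes Y)[\chi^{-1}].
\]
Then $\Phi s(M)\simeq M$ naturally. By \eqref{split} and conservativity, multiplication by $u$ induces a natural equivalence $s(M)[1]\simeq s(M\langle1\rangle)$, where $\langle1\rangle$ is the shift of grading in $\mathcal H$.

Hence $s$ extends to the orbit category of $\Perf(\mathcal H)$ under $\langle1\rangle[-1]$. The complexes of morphisms there are $\bigoplus_j\mathcal H(M,M'\langle j\rangle)[-j]$. By Lemma \ref{reclemma}(3), this orbit category is $\Rec(k)$.

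The classes $b^n\otimes u^m$ in $r(y\otimes Y)$ are obtained by iterating finitely many recursive maps. So they are represented by a recursive family of cycles. It follows that for $M\in\mathcal H$ the equivalence $M\simeq\Phi s(M)$ lifts to an equivalence $M\simeq rs(M)$ in $\Rec(k)$. These lifts are natural in the homotopy category, because a map between complexes with zero differential is determined by its effect on homology. By Lemma \ref{reclemma}(3), $rs$ is an equivalence. Finally $k$ is a retract of an object of $\mathcal H$, so $rs(k)\simeq k$, and $s(k)\simeq1$ by conservativity.
\end{proof}

\begin{proof}[Proof of the Theorem \ref{higman}]
Replacing $r$ by $(rs)^{-1}r$, we may assume $rs=\mathrm{id}$. Both functors preserve the unit and the functor which it corepresents. Let $\V(C)$ be the quotient of $C\otimes\V$ by the objects which vanish in $D(C)$. By Lemma \ref{reclemma}(2), $\Rec(C)$ is a retract of $\V(C)$, under $C$ and over $D(C)$.

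Now $\V(C)$ is the filtered colimit of the finite dg-categories $(C\otimes E)/x$, where $E\in\E$ and $x$ vanishes in $D(C)$. On $C\otimes E$ the functor to $D(C)$ is $t\mapsto\Hom(-\otimes e,t)$. The same holds on the quotient, because $x$ is right orthogonal to $C\otimes e$. So each $(C\otimes E)/x\to\Rec(C)$ is tight.

As $T$ is compact, the given functor factors under $C$ through one of these. Represent $T\to(C\otimes E)/x$ by a cell inclusion, using Lemma \ref{cells}(2). This is a cofibration and $\Rec(C)$ is Morita fibrant, so the factorization can be made strict.
\end{proof}

\subsection{Proof of the Theorem \ref{local}: $Q_f$ is a retract of recursive continuous $K$-theory}

Until the last paragraph of this section, $k$ is regular and effective. We write $Q=Q_f$. The symbols $\xi,\xi',\eta$ denote central exterior variables of degree $1$.

\subsubsection{Recursive sequences}

\begin{construction}
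For an effective dg-category $C$, let $\Pi(C)$ be the dg-category of recursive sequences $(c_n)_{n\ge1}$ of finite twisted complexes over $C$, with recursive sequences of morphisms. It is linear over a polynomial ring $k[\varphi]$, where $\varphi$ acts as $(f^n)_n$. Put
\[
\Pi_\varphi(C)=\Pi(C)[\xi],\quad d\xi=\varphi,\qquad\qquad\Pi_f(C)=\Pi(C)[\xi'],\quad d\xi'=f.
\]
Both are derived base changes of $\Pi(C)$ over $k[\varphi]$. There is a dg-functor $\Pi_\varphi\to\Pi_f$ sending $\xi$ to $(f^{n-1})_n\xi'$. The shift $\sigma(c)_n=c_{n+1}$ acts compatibly on both, by $\sigma(\xi)=f\xi$ and $\sigma(\xi')=\xi'$. We set
\[
G=\fib(1-\sigma:K\Pi_\varphi\to K\Pi_\varphi),\qquad G'=\fib(1-\sigma:K\Pi_f\to K\Pi_f).
\]
The constant sequence $(k)_n$ is fixed by $\sigma$ and defines a class $g\in\pi_0G(k)$.
\end{construction}

\begin{lemma}\label{exact}
The restrictions of $K\Pi_\varphi$ and $K\Pi_f$ to $\Cell$ extend to Nisnevich local functors. They vanish on finite dg-categories in which $f$ is invertible.
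\end{lemma}

\begin{proof}
A recursive Morita equivalence $C\to C'$ induces one on $\Pi$. Indeed, the induced functor is fully faithful by search, and by search every object of $\Pi(C')$ is a retract of an object in the image. So Lemma \ref{cells}(1) provides the extensions. If $f$ is invertible in $C$, a search gives an inverse of $\varphi$, which proves the vanishing.

Let $C\in\Cell$ and $x\in C$, and let $C/x\in\Cell$ be the Drinfeld quotient. On homotopy categories of twisted complexes it induces the Verdier quotient by the triangulated subcategory generated by $x$ \cite{Dri}. We claim that
\[
H_0\Pi(C)\big/H_0\Pi(\End x)\longrightarrow H_0\Pi(C/x)
\]
is an equivalence. To see that it is essentially surjective, search in each term for a lift and an isomorphism. To see that it is full, search for a roof and an isomorphism of the cone of its denominator with a twisted complex on $x$. To see that it is faithful, search for a factorization through a twisted complex on $x$. In each case the data, homotopies included, are finite.

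So $\Pi(\End x)\to\Pi(C)\to\Pi(C/x)$ is exact, and it stays exact after base change over $k[\varphi]$. As $K$ is localizing, both functors send Nisnevich squares of finite dg-categories to pullbacks. By Lemma \ref{cells}(3), every Nisnevich square is a retract of such a square.
\end{proof}

\begin{lemma}\label{constant}
Evaluation at $n=1$ is an equivalence $G'(C)\simeq K(C[\xi'])$.
\end{lemma}

\begin{proof}
Let $\tau$ be the shift to the right, so that $\sigma\tau=1$. The sum $\bigoplus_{j\ge0}\tau^j$ is finite in each term, and it induces an inverse of $1-\tau$ on $K\Pi_f(C)$. Since $1-\sigma=-\sigma(1-\tau)$, the map $1-\tau$ identifies $G'(C)$ with the fiber of $\sigma$. This fiber is the $K$-theory of the first term, which $1-\tau$ leaves unchanged.
\end{proof}

\begin{prop}\label{nil}
The map $|G(k[\Delta^\bullet])|\to|G'(k[\Delta^\bullet])|\simeq KH(k/f)$ is an equivalence.
\end{prop}

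\begin{proof}
The identification of the target follows from Lemma \ref{constant}. Indeed, for a connective dg-algebra, $KH$ depends only on $\pi_0$ and is invariant under nilpotent ideals \cite[\S3]{LT}.

Let $R$ be the fiber of $K\Pi_\varphi\to K\Pi_f$. It suffices to prove that $|R(k[\Delta^\bullet])|=0$. Let $B$ be a tensor product of polynomial and Laurent polynomial rings over $k$. It is effective and quasi-equivalent to an object of $\Cell$. So $R(B)$ is computed, naturally in $B$, from the category $\Pi=\Pi(B)$ of recursive sequences of finite free complexes.

\emph{Reduction to modules.} Let $\Pi^b\subseteq\Pi^+\subseteq\Pi$ consist of the sequences which are uniformly bounded, respectively uniformly bounded below. Let $\mathcal W$ consist of the recursive sequences of complexes of finite free modules which are bounded above, with a recursive bound. Let $\mathcal W^-$ consist of those which are uniformly bounded above.

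Stupid truncation shows that every object of $\mathcal W$ is an extension of one in $\Pi^+$ by one in $\mathcal W^-$. It also shows that every map from $\mathcal W^-$ to $\Pi^+$ factors through $\Pi^b$. Hence $\Pi^+/\Pi^b\simeq\mathcal W/\mathcal W^-$. Both $\mathcal W$ and $\mathcal W^-$ carry the $k[\varphi]$-linear swindle $c\mapsto\bigoplus_{j\geq0}c[-2j]$. In the same way, $\Pi/\Pi^+$ is the quotient of the sequences of complexes bounded below by those uniformly bounded below, and both carry the swindle $\bigoplus_{j\ge0}c[2j]$. So we may replace $\Pi$ by $\Pi^b$.

The category $\Pi^b$ is generated by the sequences $(B^{r_n})_n$ in degree $0$. Let $A=A_r(B)$ be the ring of recursive sequences in $\prod_nM_{r_n}(B)$. Then $R(B)$ is the filtered colimit, over recursive $r$, of the fibers of $K(A[\xi])\to K(A[\xi'])$.

\emph{Connectivity.} On $\pi_0$ the map $A[\xi]\to A[\xi']$ is the surjection $A/\varphi\to A/f$. Its kernel lies in the Jacobson radical, since $(\sum_{j<n}(fa_n)^j)_n$ is inverse to $1-fa$ modulo $\varphi$. So the map is surjective on $K_1$ and injective on $K_0$, and $\pi_0R(B)=0$. By Lemma \ref{exact} and item 2) of Section \ref{previous}, $\pi_{-i}R(B)$ is a retract of $\pi_0R(B[z_1^{\pm1},\dots,z_i^{\pm1}])=0$. We may therefore replace $K$ by $\tau_{\ge1}K$, whose underlying space is $BGL^+$.

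\emph{Contraction.} Fix $r$ and put $A_\bullet=A_r(k[\Delta^\bullet])$. Let $I_\bullet$ be the fiber of $A_\bullet[\xi]\to A_\bullet[\xi']$. It is connective, and $|I_\bullet|$ is a module over $|k[\Delta^\bullet]|=0$. By the radical property, $GL_m(A_\bullet[\xi])\to GL_m(A_\bullet[\xi'])$ is surjective on components, and its fiber is $\Omega^\infty M_m(I_\bullet)$ as a simplicial space. This fiber has contractible realization. Hence
\[
|BGL(A_\bullet[\xi])|\simeq|BGL(A_\bullet[\xi'])|.
\]
The map between the realizations of the plus constructions is then a homology equivalence of connected infinite loop spaces, and so an equivalence.
\end{proof}

\subsubsection{Completed Calkin categories}

\begin{construction}
For $T\in\Cell$, let $T[[t]]$ have the objects of $T$ and the morphisms $T(x,x')^{\N}$, composed as power series. Put
\[
\Lambda(T)=T[[t]][\eta],\qquad d\eta=f-t.
\]
By search $\Lambda$ preserves Morita equivalences, so it extends to a finitary endofunctor of $\Dg$.

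Let $C\in\Cell$ and $M,M'\in\Rec(C)$. Let $\Fin(M,M')\subseteq\Hom(M,M')$ consist of the maps with values in the span of finitely many basis elements. Write $\Hom(M,M')^{\N}=\Hom(k[\N]\otimes M,M')$. Let $\Fin(M,M')^{\N}$ consist of the sequences in $\Fin$ for which these finite sets can be chosen recursively. The quotients $\Hom/\Fin$ and $\Hom^{\N}/\Fin^{\N}$ define dg-categories $\Cal(C)$ and $\Cal(C)[[t]]$. We put
\[
\widehat{\Cal}(C)=\Cal(C)[[t]][\eta],\qquad d\eta=f-t.
\]
Since $\Fin(M,M')=M'\otimes_C\Hom(M,-)$ and $M'$ is semi-free, $\Cal(C)$ is a model for $\Rec(C)/C$.

A dg-functor $T\to\Cal(C)$ with $T\in\Cell$ induces $\Lambda(T)\to\widehat{\Cal}(C)$. To define it, lift the generating arrows to $\Rec(C)$. The ambiguity of the lifts and their failure to commute with $d$ are generated by finitely many maps in $\Fin$, so on recursive sequences they lie in $\Fin^{\N}$. Applying this to a functorial cofibrant replacement of $\Cal(C)$, we get a natural map under $\Cal(C)$
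\begin{equation}\label{compl}
\Lambda(\Cal(C))\longrightarrow\widehat{\Cal}(C).
\end{equation}
\end{construction}

The dg-category $\Rec(C)$ is countable. We can therefore alternate Theorem \ref{higman} with the steps of the small object argument. This gives cell inclusions $C\subseteq T_1\subseteq T_2\subseteq\cdots$ in $\Cell$ and a trivial fibration
\begin{equation}\label{tower}
\rho:T_\infty=\bigcup\nolimits_iT_i\longrightarrow\Rec(C)
\end{equation}
which is tight on every $T_i$.

\begin{lemma}\label{retraction}
For $C\in\Cell$, the sequence $Q(C)\to Q(\Rec C)\to Q(\Cal C)$ is a fiber sequence. For $T\in\Dg$, the map $Q(T)\to Q(\Lambda T)$ has a natural retraction.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{tower} and Lemma \ref{descent}(1).

For the second we may take $T=C\in\Cell$. Let $\mathcal I\subseteq\Rec(C)$ consist of the modules on which $f$ is invertible. By Lemma \ref{descent}(2),
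\[
Q(C)\simeq\fib\big(Q(\Rec(C)/\mathcal I)\to Q(\Cal(C)/\mathcal I)\big).
\]
Consider the recursive complex $N=(k[t^{\pm1}]/k[t])[\eta]$. Recursive power series act on it by recursive matrices. So $c\mapsto N[-1]\otimes c$ is a dg-functor $\Lambda(C)\to\Rec(C)$, natural in $C$. The boundary map $N[-1]\to k[t][\eta]\simeq k$ is recursive and has cone $k[1/f]$. Modulo $\mathcal I$, our functor therefore extends the Yoneda embedding of $C$. In particular it becomes zero in $\Cal(C)/\mathcal I$. It thus maps $Q(\Lambda C)$ to the fiber above, and this is the retraction.
\end{proof}

\begin{lemma}\label{completion}
The map \eqref{compl} is an equivalence.
\end{lemma}

\begin{proof}
Let $x,x'\in T_\infty$, and let $W\in\Rec(k)$ have zero differential. We first show that
\begin{equation}\label{families}
\colim_i\Hom_{\Rec(k)}(W,T_i(x,x'))\longrightarrow\Hom(W\otimes\rho x,\rho x')
\end{equation}
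is a quasi-isomorphism.

Take $T=T_i$ and a recursive family of cycles $w_j\in T(x,x')$, possibly zero, indexed by the basis of $W$. It defines a closed map $W\otimes x\to x'$ in $\Rec(T)$. Adjoin to $T$ an object $z$ and a closed arrow $w:z\to x'$ lying over this map. Theorem \ref{higman}, applied with $T$ in the role of $C$, enlarges the result to a tight functor $T'\to\Rec(T)$. By tightness and search, there is a recursive family of cycles $\iota_j\in T'(x,z)$ lifting the inclusions $x\to W\otimes x$ up to recursive homotopies. By tightness again, $w\iota_j$ is homologous to $w_j$.

Tensoring with $\rho$ extends it to a dg-functor $\Rec(T)\to\Rec(C)$. The composite $T'\to\Rec(C)$ lifts to $T_\infty$ under $T$, so we may regard $z,w,\iota_j$ as lying in a later $T_i$. Any closed map $W\otimes\rho x\to\rho x'$ lifts to a closed arrow $v:z\to x'$, and $(v\iota_j)_j$ is a preimage of its class. This proves surjectivity. If $(w_j)_j$ maps to a boundary, then $w$ is a boundary in some $T_i$. All the $w_j$ are then boundaries in this same $T_i$, and recursively so by search. This proves injectivity.

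We compute the source of \eqref{compl} with the cofibrant model $T_\infty/C$. The complex $(T_i/C)(x,x')$ is the cone of the map from the bar complex $T_i(-,x')\otimes^{\mathbb L}_CT_i(x,-)$ to $T_i(x,x')$. By tightness the bar complex maps to $\rho x'\otimes_CT_i(x,-)$ by a recursive quasi-isomorphism. In view of \eqref{families} for $W=k[\N]$, it remains to see that
\[
\colim_i\,(M\otimes_CT_i(x,-))^{\N}\longrightarrow\Fin(\rho x,M)^{\N}
\]
is a quasi-isomorphism for all $M\in\Rec(C)$. Both sides are dg-functors of $M$. By Lemma \ref{reclemma}, we may assume that $M=W'\otimes c$, where $W'$ has zero differential. The map is then a filtered colimit of maps \eqref{families} with $x'=c$, indexed by the recursive sequences of finite subsets of the basis of $W'$.
\end{proof}

\begin{prop}\label{trace}
There is a natural transformation $G\to Q$ which sends $g$ to the class of $\one\to Q$.
\end{prop}

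\begin{proof}
For $C\in\Cell$ define $\theta:\Pi_\varphi(C)\to\widehat{\Cal}(C)$ by
\[
\theta(c)=\bigoplus\nolimits_nc_n,\qquad\theta(\xi)=\operatorname{diag}(q_n)\,\eta,\qquad q_n=\sum\nolimits_{j<n}t^jf^{n-1-j}.
\]
The series $\operatorname{diag}(t^n)$ is zero in $\Cal(C)[[t]]$, because its coefficient of $t^j$ is the projection onto $c_j$. Since $(f-t)q_n=f^n-t^n$, it follows that $\theta$ commutes with the differentials.

The inclusion $\nu:\bigoplus_nc_{n+1}\to\bigoplus_nc_n$ is invertible in $\Cal(C)$. It is natural with respect to $\xi$, because $q_{n+1}=fq_n+t^n$. So $\nu$ is an isomorphism $\theta\sigma\cong\theta$, strictly natural in $C$. It induces a map from the cofiber of $1-\sigma$ to $K(\widehat{\Cal}\,C)$. Using $K\to\one\to Q$ and Lemmas \ref{retraction} and \ref{completion}, we form the composite
\[
G(C)\to\Omega K(\widehat{\Cal}\,C)\simeq\Omega K(\Lambda\Cal C)\to\Omega Q(\Lambda\Cal C)\to\Omega Q(\Cal C)\xrightarrow{\ \partial\ }Q(C).
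\]
It extends to $\Dg$ by Lemma \ref{cells}(1).

Up to sign, the first map sends $g$ to the class of the shift automorphism $\nu$ of $\bigoplus_nk$. This class comes from $K_1(\Cal k)$, where its boundary is $\pm[k]\in K_0(k)$. The map $K\to Q$ commutes with boundaries. So $g$ goes to the required class, after a change of sign if necessary.
\end{proof}

\begin{proof}[Proof of the Theorem \ref{local}]
Suppose first that $k$ is regular and effective, and let $\overline G$ be the $\A^1$-localization of $G$. By Lemma \ref{exact} it lies in $\SHnc(k)$ and vanishes on $k[1/f]$. The class $g$ gives $\one\to\overline G$. Proposition \ref{trace} and Lemma \ref{constant} give maps to $Q$ and to $i_*\one$ under $\one$. By Proposition \ref{nil}, Lemma \ref{criterion} applies.

Now let $k=\colim k_i$ be admissible. The category of dg-categories of finite type over $k$ is the colimit of those over the $k_i$. In a Nisnevich square \eqref{nis} over $k$, the functor $T\to T'$ and the object $x$ thus descend to some $k_i$. The conditions defining a Nisnevich square say that certain complexes are acyclic, so they descend by faithful flatness. Hence $\SHnc(k)^\omega=\colim\SHnc(k_i)^\omega$. The map $Q_f(k)\to KH(k/f)$ is then the filtered colimit of the corresponding maps over the $k_i$, and these are injective on homotopy groups.
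\end{proof}

\subsection{Proof of the Theorem \ref{main}: From hypersurfaces to all smooth schemes}\label{secmain}

In this section $k$ is arbitrary. We use the following facts about $\SH$ \cite{MV,Ayo,Hoy17}.
\begin{itemize}
\item For a closed immersion $i$ with quasi-compact open complement $j$, there is a gluing triangle $j_\sharp j^*\to\mathrm{id}\to i_*i^*$.
\item For a closed immersion $X\subseteq V$ of smooth schemes, $V/(V-X)$ is the Thom space of the normal bundle.
\item For $p:P\to\Spec k$ smooth and projective, $P$ is dualizable and $p_\sharp\simeq p_*(\Th(T_P)\otimes-)$.
\end{itemize}
We also use that $\KH$ is stable under arbitrary base change (\cite[Proposition 3.8]{Cis}, and \cite[\S5]{Hoy20} without noetherian hypotheses).

We need the constructions of Section \ref{previous} over $P=\PP^N_k$ as well, with $\Perf(P)$-linear categories in place of dg-categories; compare \cite{BRTV}. Let $g:Y'\to Y$ be the projection $p:P\to\Spec k$, the inclusion of an affine open of $P$, or a smooth map of affine schemes. In each case $\Perf(Y')$ is of finite type over $Y$. So extension and restriction of scalars along $g$ both preserve categories of finite type, Nisnevich squares and products with $\A^1$. Their adjunction descends to an adjunction $(g_\sharp,g^*)$ on $\SHnc$, which satisfies the projection formula. The functor $\LL$ commutes with $g^*$ and $g_\sharp$, as one checks on generators. Hence $\M$ commutes with $g^*$.

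For $p$, extension of scalars is also right adjoint to restriction, because $\Fun(\Perf P,-)\simeq\Perf(P)\otimes-$. So on $\SHnc$ the functor $p_\sharp$ is also right adjoint to $p^*$. Moreover, the standard semi-orthogonal decompositions give
\[
\LL(\Th E)=\LL\big(\PP(E\oplus\mathcal O)/\PP(E)\big)\simeq\one
\]
for every vector bundle $E$. In particular $\LL$ preserves compact objects, so $\M$ preserves colimits.

\begin{prop}\label{reduction}
Suppose that for every smooth $k$-algebra $B$ and every $f\in B$, the map $Q_f(B)\to KH(B/f)$, formed over the base $B$, is injective on homotopy groups. Then $\LL_{\KH}$ is fully faithful over $k$.
\end{prop}

\begin{proof}
The unit of the adjunction for $\LL_{\KH}$ on a free module is the canonical map
\[
\mu_E:E\otimes\KH\to\M\LL(E).
\]
Since $\M$ preserves colimits, it suffices to show that $\mu_E$ is an equivalence for all $E\in\SH(k)$.

\emph{Principal opens.} Work over a smooth $k$-algebra $B$, and let $E=\Spec B[1/f]$. The map $\mu_E$ lies over $\KH$. On cofibers it induces the first of the two maps
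\[
i_*i^*\KH\longrightarrow\M(Q_f)\longrightarrow\M(i_*\one)\simeq i_*\KH.
\]
The composite is a map under $\KH$. It is therefore induced by the base change map of $\KH$, and is an equivalence. On a smooth $B$-algebra $B'$ the second map is $Q_f(B')\to KH(B'/f)$, and Tate twists only shift it. It is injective on homotopy groups by hypothesis. So both maps are equivalences, and so is $\mu_E$.

Now let $s$ be a homogeneous polynomial and $j:D_+(s)\to P$ the inclusion. As $\M$ commutes with restriction to affine opens, $\mu$ is an equivalence on $j_\sharp1\in\SH(P)$.

\emph{Projective space.} We claim that the exchange map $\alpha_F:p_\sharp\M F\to\M p_\sharp F$ is an equivalence for all $F\in\SHnc(P)$. If $F=p^*F'$, it is the projection map $P\otimes\M F'\to\M(\LL(P)\otimes F')$. This is an equivalence because $P$ is dualizable. For general $F$, fix $X\in\SH(k)$. We have natural equivalences
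\begin{align*}
\Map(X,p_\sharp\M F)&\simeq\Map(\LL(\Th T_P)^{-1}\otimes p^*\LL X,F)\simeq\Map(p^*\LL X,F),\\
\Map(X,\M p_\sharp F)&\simeq\Map(p^*\LL X,F).
\end{align*}
By Yoneda's lemma, $\Map(X,\alpha)$ is given by an endomorphism of $p^*\LL X$. The case $F=p^*\LL X$ shows that this endomorphism is invertible, which proves the claim.

Since $\mu_{p_\sharp E}=\alpha_{\LL E}\circ p_\sharp(\mu_E)$, we conclude that $\mu$ is an equivalence on $D_+(s)\in\SH(k)$.

\emph{Generation.} The objects $E$ for which $\mu_E$ is an equivalence are stable under colimits, shifts and tensor products with invertible objects. By Zariski descent they include all quasi-compact opens of projective spaces.

Let $X\subseteq\A^N$ be smooth and closed, and let $V\subseteq\A^N$ be a principal open on which the normal bundle of $X$ is trivial. Then $V/(V-X)$ is a Tate twist of $X\cap V$, so $\mu$ is an equivalence on $X\cap V$. Finitely many such opens cover $X$, and their intersections are of the same kind. So $\mu_X$ is an equivalence. The twists of these $X$ generate $\SH(k)$.
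\end{proof}

\begin{proof}[Proof of the Theorem \ref{main}]
Smooth algebras over an admissible ring are admissible. So Theorem \ref{local} gives the hypothesis of Proposition \ref{reduction}.
\end{proof}

\appendix

\section{Appendix: On Localizing Motives over an Arbitrary Base}

We prove Theorem \ref{anybase}. The argument uses Lemma \ref{criterion} and Section \ref{secmain}, and no recursion theory.

Let $\mathbf m(k)\subseteq\Mot(k)$ be the thick subcategory generated by the $U(T)$ with $T$ of finite type. Put
\[
\SHloc(k)=\Ind(\mathbf m(k)^{op}).
\]
This is the category of exact functors from $\mathbf m(k)$ to spectra. As $U$ sends Nisnevich squares to pullbacks, there is a colimit-preserving monoidal functor $\SHnc(k)\to\SHloc(k)$ sending $h_T$ to $\Map(U(T),-)$. We have $\Map(1,U(T))\simeq KH(T)$ \cite{Tab15}, so the unit of $\SHloc(k)$ again restricts to $\KH$.

We define $\SHloc(\PP^N_k)$ in the same way. The extension and restriction functors of Section \ref{secmain} preserve exact sequences and filtered colimits, so the adjunctions used there descend to $\SHloc$. The proofs of Lemma \ref{criterion} and Proposition \ref{reduction} therefore apply to $\SHloc$ unchanged. In this category $Q_f=\Map(U(\Perf_f(k)),-)$, where $\Perf_f(k)$ is the category of $f$-torsion perfect complexes.

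\begin{lemma}\label{loclocal}
In $\SHloc(k)$, the map $Q_f(k)\to KH(k/f)$ is split injective, for every ring $k$ and every $f\in k$.
\end{lemma}

\begin{proof}
Regard $k$ as a $\Z[t]$-algebra by $t\mapsto f$, and put
\[
k_n=\Z[t]/t^n\otimes^{\mathbb L}_{\Z[t]}k,\qquad A_n=D^b_{coh}(\Z[t]/t^n)\otimes_{\Z[t]}k.
\]
By the Artin--Rees lemma and the regularity of $\Z[t]$, the colimit of the categories $D^b_{coh}(\Z[t]/t^n)$ under direct image is $\Perf_t(\Z[t])$. Hence $\colim A_n=\Perf_f(k)$.

Tensor product followed by direct image gives functors $\Perf(k_n)\to\Fun(A_n,\Perf k)$. They are compatible in $n$ by the projection formula, and they send $k_n$ to the direct image. Since $U$ is monoidal and finitary, for $E\in\mathbf m(k)$ we obtain a natural map
\[
G(E):=\lim_n\Map(1,E\otimes U(k_n))\longrightarrow\lim_n\Map(U(A_n),E)=Q_f(E).
\]
It is a map under $\one$, and so is the projection $G\to i_*\one$. The functor $G$ vanishes on $U(k[1/f])$. Its value on the unit is $\lim_nKH(k_n)$, and this tower is constant with value $KH(k/f)$ \cite[\S3]{LT}. So Lemma \ref{criterion} applies.
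\end{proof}

\begin{proof}[Proof of the Theorem \ref{anybase}]
By Lemma \ref{loclocal} and Proposition \ref{reduction}, the composite
\[
\Mod_{\KH}(\SH(k))\xrightarrow{\ \LL_{\KH}\ }\SHnc(k)\longrightarrow\SHloc(k)
\]
is fully faithful. So $\LL_{\KH}$ is split injective on mapping spectra. On compact objects the composite takes values in $\mathbf m(k)^{op}$. It sends $\KH\otimes X$ to $U(\Perf X)$ for affine $X$ by construction, and for all smooth $X$ by Zariski descent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayo} J.~Ayoub. \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I}. Ast\'erisque 314, 2007.

\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, and G.~Vezzosi. Motivic realizations of singularity categories and vanishing cycles. \emph{J. \'Ec. polytech. Math.}, 5:651--747, 2018.

\bibitem{Cis} D.-C. Cisinski. Descente par \'eclatements en $K$-th\'eorie invariante par homotopie. \emph{Ann. of Math.}, 177:425--448, 2013.

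\bibitem{Dri} V.~Drinfeld. DG quotients of DG categories. \emph{J. Algebra}, 272:643--691, 2004.

\bibitem{Efi1} A.~I. Efimov. Localizing invariants of inverse limits. arXiv:2502.04123.

\bibitem{Efi2} A.~I. Efimov. Rigidity of the category of localizing motives. arXiv:2510.17010.

\bibitem{EK} E.~Elmanto and A.~A. Khan. Perfection in motivic homotopy theory. \emph{Proc. Lond. Math. Soc.}, 120:28--38, 2020.

\bibitem{Hig} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{Hoy17} M.~Hoyois. The six operations in equivariant motivic homotopy theory. \emph{Adv. Math.}, 305:197--279, 2017.

\bibitem{Hoy20} M.~Hoyois. Cdh descent in equivariant homotopy $K$-theory. \emph{Doc. Math.}, 25:457--482, 2020.

\bibitem{LT} M.~Land and G.~Tamme. On the $K$-theory of pullbacks. \emph{Ann. of Math.}, 190:877--930, 2019.

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

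\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{MV} F.~Morel and V.~Voevodsky. $\A^1$-homotopy theory of schemes. \emph{Publ. Math. IH\'ES}, 90:45--143, 1999.

\bibitem{PW} E.~K. Pedersen and C.~A. Weibel. A nonconnective delooping of algebraic $K$-theory. In \emph{Algebraic and Geometric Topology}, Lecture Notes in Math. 1126, pages 166--181. Springer, 1985.

\bibitem{Rob13} M.~Robalo. Noncommutative Motives II: $K$-Theory and Noncommutative Motives. arXiv:1306.3795.

\bibitem{Rob15} M.~Robalo. $K$-theory and the bridge from motives to noncommutative motives. \emph{Adv. Math.}, 269:399--550, 2015.

\bibitem{Sch} P.~Scholze. \emph{Lectures on Condensed Mathematics} (joint work with D.~Clausen). Bonn, 2019.

\bibitem{Tab14} G.~Tabuada. Voevodsky's mixed motives versus Kontsevich's noncommutative mixed motives. \emph{Adv. Math.}, 264:506--545, 2014.

\bibitem{Tab15} G.~Tabuada. $\A^1$-homotopy theory of noncommutative motives. \emph{J. Noncommut. Geom.}, 9:851--875, 2015.

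\bibitem{Tan} T.~Tan. Comparison of motivic homotopy theories. arXiv:2603.11753.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e. Moduli of objects in dg-categories. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 40:387--444, 2007.

\end{thebibliography}

\end{document}
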